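\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite,fullpage}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mtrx}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\hM}{\hat M}
\newcommand{\hH}{\hat H}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}_\kappa}

\title{\bf Mu-tau symmetry without tuning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Maximal atmospheric mixing and maximal Dirac CP violation arise in the Littlest Seesaw at a single value of a mass ratio. We ask which Majorana mass matrices make these two predictions for all values of their free parameters. We first replace the quadratic criterion of King and Nishi by an explicit general form. We then classify, with no assumption on phase conventions, all linear textures with five or more real parameters that make both predictions. They lie in six families, the largest of which has seven parameters, and each obeys one of three further sum rules. One family, with six parameters, is physically new and has no $\mu\tau$ reflection symmetry in any fixed basis, even for $M_\nu^\dag M_\nu$. For residual symmetries, and for seesaw models with any number of independent heavy masses, we prove that the known mechanisms are the only ones.
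\end{abstract}

\section{Introduction}

Global fits that include the JUNO data place the atmospheric angle near $45^\circ$ without settling its octant, and the Dirac phase remains the least well known oscillation parameter \cite{fits}. The values $\theta_{23}=45^\circ$ and $\delta=\pm90^\circ$ are therefore still a benchmark for flavour models, and it is useful to know every way in which a mass matrix can predict them.

The standard explanation is $\mu\tau$ reflection symmetry \cite{HS,BMV,GL}, reviewed in \cite{Xing}, which also makes the Majorana phases trivial. Several alternatives allow nontrivial Majorana phases. Explicit textures were found in \cite{AKY,KY}. Joshipura and Patel \cite{JP} and He, Rodejohann and Xu \cite{HRX} obtained both predictions from real residual symmetries, and the latter authors noted that a complex multiple of the identity may be added to a real mass matrix. Liu, Yue and Zhao \cite{LYZ} derived nonlinear constraints on the mass matrix in the standard phase convention and listed eleven special cases.

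King and Nishi \cite{KN} gave a necessary and sufficient condition. They wrote $M_\nu=A+iB$, with $A$ and $B$ reflection symmetric, and showed that in the presence of CP violation the two predictions hold precisely when $A^*B=B^*A$ in a suitable phase convention. They also found that the Littlest Seesaw (LSS) \cite{LSS} satisfies this condition when its two mass parameters are in the ratio $11$. A model fixing that ratio was later built in \cite{KZ}.

This criterion tests one matrix at a time, whereas a model supplies a family of matrices with free couplings. To find the families that need no tuning, one must solve the quadratic equation identically in the couplings. One must also allow the phase convention to depend on the couplings, which it does not in the constructions above. In this paper we solve the problem for all linear families with at least five real parameters. We also solve it for any number of parameters when the phase convention is constant, when the parameters are independent heavy neutrino masses, or when the family is defined by a residual symmetry. We know of no earlier completeness result of this kind.

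Section~\ref{sec:def} fixes the definitions. Section~\ref{sec:general} gives the explicit general form and the new texture. Section~\ref{sec:fixed} solves the equation of \cite{KN} on linear families, and section~\ref{sec:class} states the classification for arbitrary phases. The sum rules are derived in section~\ref{sec:sum}. Section~\ref{sec:seesaw} treats the seesaw and residual symmetries, and section~\ref{sec:concl} concludes. The two longer proofs are in appendices~\ref{app:class} and~\ref{app:seesaw}.

\section{Types of $\mu\tau$ symmetry and linear textures}
\label{sec:def}

In the flavour basis we write the Majorana mass matrix and its hermitean square as
\begin{equation}
M=\mtrx{a&b&c\\ b&d&f\\ c&f&g},\qquad H=M^\dag M ,
\end{equation}
so that
\begin{equation}
\label{pq}
\begin{aligned}
p\equiv H_{e\mu}&=a^*b+b^*d+c^*f,\\
q\equiv H_{e\tau}&=a^*c+b^*f+c^*g,\\
H_{\mu\tau}&=b^*c+d^*f+f^*g .
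\end{aligned}
\end{equation}
We use the terminology of \cite{KN}. The mixing is $\mu\tau$ universal ($\mu\tau$-U) if $|V_{\mu j}|=|V_{\tau j}|$ and $V_{ej}\ne0$ for all $j$, which gives $\theta_{23}=45^\circ$ and $\delta=\pm90^\circ$. We include nondegenerate masses in this definition. It is then equivalent to \cite{HS,KN}
\begin{subequations}
\label{U}
\begin{align}
|b|^2+|d|^2&=|c|^2+|g|^2,\label{U1}\\
|p|^2&=|q|^2,\label{U2}\\
I\equiv\im(p\,H_{\mu\tau}\,q^*)&\neq0 .\label{U3}
\end{align}
\end{subequations}
The first condition says that $H_{\mu\mu}=H_{\tau\tau}$. The matrix $H$ is $\mu\tau$ reflection ($\mu\tau$-R) symmetric if \eqref{U1} holds and $q=p^*$. This is the content of the equation $A^*B=B^*A$. The matrix $M$ is itself $\mu\tau$-R symmetric if $a,f$ are real, $c=b^*$ and $g=d^*$. Note that $I=0$ if $b=c=0$, and also if $b=c$ and $d=g$.

By a \emph{texture} with $n$ parameters we mean a real vector space of matrices,
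\begin{equation}
M=x_1M_1+\dots+x_nM_n,\qquad x_i\in\mathbb{R},
\end{equation}
with fixed, linearly independent, complex symmetric $M_i$. A complex coupling counts as two parameters. The definition covers texture zeros, linear relations among entries and their conjugates, residual flavour and CP symmetries, and sums of operators with fixed vacuum alignments. A texture \emph{predicts} $\mu\tau$-U mixing if \eqref{U} holds on a nonempty open set of the $x_i$. The conditions are polynomial, so \eqref{U1} and \eqref{U2} then hold identically, and \eqref{U3} holds on a dense open set.

Conditions \eqref{U} are invariant under rephasings $M\to DMD$. Besides the overall phase we shall use
\begin{equation}
D_e=\diag(e^{i\phi},1,1),\quad
D_-=\diag(1,e^{i\phi},e^{-i\phi}),\quad
D_+=\diag(e^{-i\phi},e^{i\phi},e^{i\phi}).
\end{equation}
A rephasing is \emph{constant} if it is the same for all members of a texture.

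We also need the CP basis \cite{HRX,KN},
\begin{equation}
\hM=U^\tp MU,\qquad \hH=U^\dag HU=\hM^*\hM,\qquad
U=\frac1{\sqrt2}\mtrx{\sqrt2&0&0\\0&1&-i\\0&1&i},
\end{equation}
in which $D_-$ is a real rotation of the $23$ plane and
\begin{equation}
\label{hat}
\begin{aligned}
\hM_{12}&=\frac{b+c}{\sqrt2},&\hM_{13}&=\frac{b-c}{i\sqrt2},&\hM_{23}&=\frac{d-g}{2i},\\
\hH_{12}&=\frac{p+q}{\sqrt2},&\hH_{13}&=\frac{p-q}{i\sqrt2},&\hH_{23}&=\frac{H_{\mu\mu}-H_{\tau\tau}}{2i}-\im H_{\mu\tau}.
\end{aligned}
\end{equation}
Thus $H$ is $\mu\tau$-R symmetric exactly when $\hH$ is real, that is, when $\re\hM$ and $\im\hM$ commute. In that case
\begin{equation}
\label{diag}
\hM=O\diag(z_1,z_2,z_3)\,O^\tp,\qquad z_j=m_je^{i\alpha_j},
\end{equation}
with $O$ real orthogonal and $|V_{ej}|=|O_{1j}|$. The differences of the $\alpha_j$ are the Majorana phases. The quantity
\begin{equation}
\Sigma=\im(z_1^*z_2+z_2^*z_3+z_3^*z_1)
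\end{equation}
vanishes exactly when the three $z_j$ lie on a line in the complex plane.

\section{Explicit general form of $M_\nu$ with $\mu\tau$ symmetry}
\label{sec:general}

Our first result removes the quadratic constraint from the general form.
\begin{quote}\itshape
A mass matrix has $\mu\tau$-U mixing if and only if $I\ne0$ and it can be rephased to
\begin{equation}
\label{K}
M=\mtrx{a&\beta+is&\beta-is\\ \beta+is&\gamma+i\kappa s&f\\ \beta-is&f&\gamma-i\kappa s},
\qquad
\begin{aligned}\beta&=r-\kappa\gamma,\\ f&=\gamma-a^*-\kappa\beta^*,\end{aligned}
\end{equation}
with complex $a,\gamma$, real $r,s$, and $\kappa\ge0$.
\end{quote}
These seven real parameters match the three masses, two angles and two Majorana phases that remain free.

For the proof we split $M$ into parts even and odd under $\mu\tau$ interchange, as in \cite{AKY2}:
\begin{equation}
\label{split}
b=\beta+\sigma,\quad c=\beta-\sigma,\quad d=\gamma+t,\quad g=\gamma-t .
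\end{equation}
For any $M$ one has
\begin{equation}
\label{ident}
\begin{aligned}
H_{\mu\mu}-H_{\tau\tau}&=4\re(\beta^*\sigma+\gamma^*t),\\
p-q&=2\,[a^*\sigma+\beta^*t+\sigma^*(\gamma-f)].
\end{aligned}
\end{equation}
If $\sigma=is$ and $t=i\kappa s$, the right-hand sides are $4s\im(\beta+\kappa\gamma)$ and $2is(a^*+\kappa\beta^*-\gamma+f)$. Both vanish for \eqref{K}, which proves sufficiency.

Conversely, assume \eqref{U} and rephase $\tau$ so that $p=q$. If $\sigma$ were zero, \eqref{ident} would give $\beta=0$ or $t=0$, and hence $I=0$. So $\sigma\ne0$. An overall phase makes $t/i\ge0$, and $D_e$ then makes $\sigma/i>0$. Neither step disturbs $p=q$. We now have $\sigma=is$ and $t=i\kappa s$ with $s>0$ and $\kappa\geq0$, and the vanishing of \eqref{ident} gives \eqref{K}.

The number $\kappa$ is physical, because it can be written in the rephasing invariant form
\begin{equation}
\label{kappa}
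\kappa=\frac{|q^2d-p^2g|}{|q|\,|qb-pc|}.
\end{equation}
At fixed $\kappa>0$ the matrix \eqref{K} is linear in the other six parameters, so it defines a texture, which we call $\cK$. On this texture
\begin{equation}
\label{pK}
p=q=-2ia^*\im\beta+\beta^*(2\gamma-\kappa\beta^*)+\kappa s^2,
\qquad I=-2s|p|^2\re(\beta+\kappa f).
\end{equation}
For $\beta=\gamma=0$ we get $I=2\kappa^3s^5\re a$, so $\cK$ predicts $\mu\tau$-U mixing.

When $\im\beta\neq0$, varying $a$ gives $pq=p^2$ every possible phase. A $\mu\tau$-R symmetric $H$ needs $pq\ge0$, and a constant rephasing changes $pq$ only by a constant phase. Hence there is no fixed phase convention in which all of $\cK$ satisfies $A^*B=B^*A$.

\section{Textures with $\mu\tau$-R symmetric $H_\nu$}
\label{sec:fixed}

We next find all linear spaces of solutions of $A^*B=B^*A$, with any number of parameters.
\begin{quote}\itshape
All members of a texture have real $\hH$ if and only if, up to a constant overall phase, the texture is a subspace of one of
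\begin{subequations}
\label{fixed}
\begin{align}
\cT_1:\quad\hM&=R+ix\id &&(n=7),\\
\cT_2:\quad\hM&=R+ix\id+z\,uu^\tp,\quad Ru=0&&(n=6),\\
\cT_3:\quad\hM&=O\diag(z_1,z_2,z_3)\,O^\tp&&(n=6),\\
\hM&=O\,(z\id+xZ+yY)\,O^\tp&&(n=4).\label{four}
\end{align}
\end{subequations}
\end{quote}
The free parameters are the real symmetric matrix $R$, the real numbers $x,y$ and the complex numbers $z,z_j$. The real unit vector $u$ and the real orthogonal matrix $O$ are fixed. In \eqref{four}, $Z=\diag(z_1,z_2,z_3)$ is also fixed, with $\Sigma\ne0$, and the symmetric matrix $Y$ obeys
\begin{equation}
\label{Y}
Y_{ij}=(z_i-z_j)\,\eta_k,\qquad
\im[(Y_{ii}-Y_{jj})^*(z_i-z_j)]=\Sigma\,\frac{\eta_i\eta_j}{\eta_k}
\end{equation}
for cyclic $(ijk)$ and nonzero real constants $\eta_k$.

The family $\cT_1$ is that of \cite{HRX}, and six-parameter subspaces of it appear in \cite{AKY}. The family $\cT_3$ has a fixed mixing matrix \cite{JP,HRX,KY}. The family $\cT_2$ combines the orthogonal alignments of \cite{KN} with the identity term of \cite{HRX}. What is new here is \eqref{four} and the completeness of the list.

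Suppose first that every member has $\Sigma=0$. The traceless part of each member is then $\zeta R$, with $\zeta$ a complex number and $R$ real. If two nonzero traceless parts $\zeta R$ and $\zeta'R'$ have linearly independent $R,R'$, their sum has the same form only if $\zeta/\zeta'$ is real. Any third nonzero one is independent of $R$ or of $R'$, so it shares this phase, and we are in $\cT_1$. If no such pair exists, all the $R$ are proportional and we are in $\cT_3$.

Suppose now that some member $Z$ has $\Sigma\ne0$, and make it diagonal by a real rotation. For any member $\hM$, the matrix $Z+\hM$ is also a member, so $Z^*\hM+\hM^*Z$ is real. This says that $\im[(z_i-z_j)^*\hM_{ij}]=0$. Therefore $\hM_{ij}=(z_i-z_j)\,t_k$ for cyclic $(ijk)$, where the $t_k$ are real linear forms in the parameters. The condition $\im\hH_{ij}=0$ becomes
\begin{equation}
\label{tl}
t_k\lambda_k=\Sigma\,t_it_j,\qquad
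\lambda_k\equiv\im[(\hM_{ii}-\hM_{jj})^*(z_i-z_j)].
\end{equation}
If one $t_k$ vanishes identically, so does a second one, say $t_1=t_2=0$. Then either $t_3=0$, which gives $\cT_3$, or $\lambda_3=0$, which gives $\cT_2$ once $z_1-z_2$ is made real.

Otherwise each $t_k$ divides $t_it_j$, and so is proportional to one of the other two. All three are then proportional, $t_k=\eta_ky$, and $\lambda_k=\Sigma\eta_i\eta_jy/\eta_k$. A member with $y=1$ satisfies \eqref{Y}. A member with $y=0$ is diagonal, and each $\hM_{ii}-\hM_{jj}$ is a real multiple of $z_i-z_j$. These differences sum to zero and the $z_j$ are not collinear, so the three multiples are equal and the member is $z\id+xZ$. This gives \eqref{four}.

Conversely, $\re\hM$ and $\im\hM$ plainly commute in $\cT_{1,2,3}$, and \eqref{four} satisfies \eqref{tl}. Equations \eqref{Y} can always be solved, since the map from the six real components of the diagonal to the three $\lambda_k$ has a three-dimensional kernel.

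\section{Classification of textures with $\mu\tau$ symmetry}
\label{sec:class}

When the phase convention may depend on the parameters, $\cK$ appears together with two further textures,
\begin{equation}
\cT_4:\ \mtrx{a&b&b^*\\ b&d&\rho d-a^*\\ b^*&\rho d-a^*&d},\qquad
\cT_5:\ \mtrx{\rho b&b&b\\ b&d&w-\rho b\\ b&w-\rho b&d^*}.
\end{equation}
Here $\rho$ is a real constant, $w$ is a real parameter and $a,b,d$ are complex parameters, so $n=6$ and $n=5$ respectively. The main result of this paper is that there are no others.
\begin{quote}\itshape
A texture with $n\ge5$ parameters predicts $\mu\tau$-U mixing if and only if $I$ does not vanish identically on it and, after a constant rephasing, it is a subspace of one of $\cT_1,\dots,\cT_5$ or $\cK$. In particular $n\le7$, with equality only for $\cT_1$.
\end{quote}
Necessity is proved in appendix~\ref{app:class}. For sufficiency only $\cT_4$ and $\cT_5$ remain to be checked. They clearly obey \eqref{U1}, and \eqref{pq} gives
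\begin{equation}
\begin{aligned}
\cT_4:&\quad p=d(\rho b+b^*),&q&=d(\rho b^*+b),&H_{\mu\tau}&=b^{*2}+2\re(d^*f),\\
\cT_5:&\quad p=b^*(w+d),&q&=b^*(w+d^*),&H_{\mu\tau}&=|b|^2+2d^*\re f .
\end{aligned}
\end{equation}
In both cases $|p|=|q|$ and $I$ is a nonzero polynomial.

These two textures add no new physical possibilities. In the flavour basis $\cT_1$ is defined by $c=b^*$, $g=d^*$ and real $a^*+f$. A member of $\cT_4$ takes this form when $D_+$ is used to make $d$ real, and a member of $\cT_5$ does so when $D_e$ is used to make $b$ real. We show in section~\ref{sec:sum} that $\cK$, in contrast, is physically new.

Five parameters are needed to leave $m_1,m_2,m_3,\theta_{12}$ and $\theta_{13}$ independent, as $\mu\tau$-R symmetry does. The classification therefore covers every texture with that property. The threshold cannot be lowered, as is shown by
\begin{equation}
M=\mtrx{a&b&0\\ b&d&d+a^*\\ 0&d+a^*&b+id},\qquad a\in\mathbb{C},\quad b,d\in\mathbb{R}.
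\end{equation}
This four-parameter texture obeys \eqref{U1} and has $p=q=bf$ and $\im H_{\mu\tau}=d\re f+(d-b)\im f$, so it predicts $\mu\tau$-U mixing. It is not in $\cT_{1,4,5}$ because $|b|\ne|c|$. It is not in $\cT_{2,3}$ because the phase of $pq$ varies, and it is not in any $\cK$ because \eqref{kappa} varies.

Since $M$ and $M^{-1}$ have mixing matrices with the same moduli, the same list applies to textures for $M^{-1}$. This includes seesaw models with a fixed invertible Dirac matrix and a linear texture for the heavy mass matrix.

\section{Sum rules}
\label{sec:sum}

The classification shows that no texture predicts $\theta_{23}$ and $\delta$ and nothing else. For $n\le4$ this follows by counting parameters. For larger $n$ we can list the extra predictions.
\begin{quote}\itshape
A texture with $n\ge5$ that predicts $\mu\tau$-U mixing also predicts at least one of the following: (i) $\Sigma=0$; (ii) a fixed value for one of the $|V_{ej}|$; (iii) a fixed value of $\kappa$ in
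\begin{equation}
\label{sumrule}
\Big|\sum_{\rm cyclic}z_1(m_2^2-m_3^2)(m_1^2-m_\beta^2)\Big|
=\kappa\,|p|\,\Big|\sum_{\rm cyclic}z_1(m_2^2-m_3^2)\Big| ,
\end{equation}
where $m_\beta^2=\sum_j|V_{ej}|^2m_j^2$ and $2|p|^2=\sum_j|V_{ej}|^2m_j^4-m_\beta^4$.
\end{quote}

To derive these, rephase a given member so that $p=q>0$. Then $\hH$ is real, with $\hH_{11}=m_\beta^2$, $\hH_{12}=\sqrt2\,p$, $\hH_{13}=0$ and $\hH_{23}\ne0$. The expression for $2|p|^2$ is $(\hH^2)_{11}-\hH_{11}^2$. From \eqref{hat} and \eqref{diag},
\begin{equation}
|b|^2-|c|^2=-2\im(\hM_{12}^*\hM_{13})=-2\,(\det O)\,O_{11}O_{12}O_{13}\,\Sigma .
\end{equation}
The textures $\cT_{1,4,5}$ have $|b|=|c|$ and so obey (i). The textures $\cT_{2,3}$ have a fixed eigenvector and so obey (ii).

For (iii), note that by Lagrange interpolation any matrix $O\diag(y_1,y_2,y_3)O^\tp$ is a quadratic polynomial in $\hH$. Only $\hH^2$ contributes to its $13$ entry, which therefore equals
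\begin{equation}
\hH_{12}\hH_{23}\sum_j\frac{y_j}{\prod_{k\ne j}(m_j^2-m_k^2)} .
\end{equation}
Apply this to $\hM$ and to $(\hH-m_\beta^2\id)\hM$, whose $13$ entries are $\hM_{13}$ and $\hH_{12}\hM_{23}$. By \eqref{hat} and \eqref{kappa} we have $|\hH_{12}\hM_{23}|=\kappa p\,|\hM_{13}|$, and \eqref{sumrule} follows.

For $m_1=0$, squaring \eqref{sumrule} and rearranging gives
\begin{equation}
\label{m1zero}
\kappa^2|p|^2=(m_2^2-m_\beta^2)(m_3^2-m_\beta^2)
+\frac{m_\beta^2\,(m_3^2-m_2^2)^2}{m_2^2+m_3^2-2m_2m_3\cos\alpha},
\qquad\alpha=\alpha_3-\alpha_2 .
\end{equation}
Take for illustration $m_2^2=7.5\times10^{-5}\,{\rm eV}^2$, $m_3^2=2.5\times10^{-3}\,{\rm eV}^2$, $\sin^2\theta_{12}=0.31$ and $\sin^2\theta_{13}=0.022$. Then $\kappa$ rises from about $1.4$ to about $2.0$ as $\cos\alpha$ goes from $-1$ to $1$. Inside this range $\cK$ accommodates the data with a nontrivial Majorana phase, so $\Sigma\neq0$.

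The right-hand side of \eqref{m1zero} has a nonzero derivative in $\alpha$ when $\sin\alpha\ne0$. By the implicit function theorem, \eqref{sumrule} can then be solved for $\alpha$ at all nearby values of the three masses and two angles. Thus (iii) implies neither (i) nor (ii), and $\cK$ cannot be reduced to the other families even by parameter-dependent rephasings.

\section{Seesaw models and residual symmetries}
\label{sec:seesaw}

With any number $N$ of right-handed neutrinos the seesaw formula reads
\begin{equation}
\label{seesaw}
M=\sum_{i=1}^Nx_i\,v_iv_i^\tp ,
\end{equation}
where the $v_i\ne0$ are the complex Yukawa columns and the real $x_i$ are proportional to the inverse heavy masses. We keep the $v_i$ fixed, including their phases, and let the $x_i$ vary independently.
\begin{quote}\itshape
The family \eqref{seesaw} predicts $\mu\tau$-U mixing if and only if $I$ does not vanish identically and, after a constant rephasing, $U^\tp v_i=e^{i\chi_i}u_i$ with real vectors $u_i$ such that
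\begin{equation}
\label{pair}
\sin2(\chi_i-\chi_j)\,(u_i\cdot u_j)\;u_i\times u_j=0\qquad\text{for all }i,j .
\end{equation}
\end{quote}
The essential step, given in appendix~\ref{app:seesaw}, is that a single constant rephasing makes $\hH$ real for all $x_i$. Reality of the coefficient of $x_i^2$ in $\hH$ is then equivalent to $U^\tp v_i=e^{i\chi_i}u_i$. The coefficient of $x_ix_j$ has imaginary part $\sin2(\chi_j-\chi_i)(u_i\cdot u_j)(u_iu_j^\tp-u_ju_i^\tp)$, which gives \eqref{pair} and also the converse.

To solve \eqref{pair}, link two vectors when they are neither parallel nor orthogonal. In a connected component containing a link, all $e^{2i\chi_i}$ agree up to sign. A vector parallel to a member of that component is linked to the member's neighbours, so every vector outside the component is orthogonal to it. The component spans three or two dimensions, or else there are no links at all. This leaves three cases.
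\begin{enumerate}
\item All $e^{2i\chi_i}$ agree up to sign. Then $M$ is $\mu\tau$-R symmetric up to an overall phase.
\item The vectors in one plane share $e^{2i\chi_i}$ up to sign, and the rest are normal to that plane. This is the construction of King and Nishi \cite{KN}.
\item All vectors lie along three orthogonal axes, with arbitrary phases, as in form dominance \cite{FD}.
\end{enumerate}

The same three cases exhaust residual symmetries. Consider all matrices obeying any set of conditions $S^\tp MS=M$ or $X^\tp MX=M^*$, with unitary $S,X$. They form a texture that contains $MH$ and $MH^2$ whenever it contains $M$. Write $M=\sum_jm_jw_jw_j^\tp$ with orthonormal $w_j$, so that $MH^k=\sum_jm_j^{2k+1}w_jw_j^\tp$. For distinct masses, each term $m_jw_jw_j^\tp$ is a real combination of $M$, $MH$ and $MH^2$, and so belongs to the texture. If the texture predicts $\mu\tau$-U mixing, members with distinct masses span it, and it is therefore of the form \eqref{seesaw}. This supplies a converse to the sufficient conditions of \cite{GL,JP,HRX}.

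There is also a consequence for leptogenesis. Equation \eqref{pair} implies
\begin{equation}
\label{lepto}
\im\big[(v_i^\dag v_j)^2\big]=0
\end{equation}
for any two nonparallel columns. The one-loop decay asymmetries, summed over flavours, are linear combinations of these quantities \cite{CRV}. If no two columns are parallel, $\mu\tau$-U mixing that is stable under changes of the heavy masses therefore forces those asymmetries to vanish. This was known under the stronger assumptions of $\mu\tau$-R symmetry \cite{GL} or of a fully mass-independent mixing matrix \cite{FS}. Flavoured leptogenesis \cite{MN} is not excluded.

\subsection{The Littlest Seesaw}

The LSS matrix studied in \cite{KN} has $v_1=(0,1,1)^\tp$, $v_2=e^{i\pi/3}(1,1,3)^\tp$, $x_1=m_{\rm a}$ and $x_2=m_{\rm s}$. Here $(v_1^\dag v_2)^2=16e^{2\pi i/3}$ violates \eqref{lepto}. Indeed $H_{\mu\mu}-H_{\tau\tau}=8m_{\rm s}(m_{\rm a}-11m_{\rm s})$, which singles out the ratio $11$. Our result shows that the need for a special ratio is general. With two right-handed neutrinos it can be avoided only if the Majorana phase is trivial or the two columns are orthogonal.

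At the ratio $11$, and in units $m_{\rm s}=1$, one has $p=-11(1+2i\sqrt3)$ and $q=11(1-2i\sqrt3)$. Equation \eqref{kappa} gives
\begin{equation}
\kappa^2=\frac{|-44+4i\sqrt3|^2}{13\,|4+4i\sqrt3|^2}=\frac{31}{13}.
\end{equation}
After rephasing, this isolated point of the LSS therefore lies in a six-parameter texture with exact $\mu\tau$-U mixing. By section~\ref{sec:sum}, that texture also contains matrices with realistic masses and angles. As a check, insert $m_\beta^2=11$, $m_2^2+m_3^2=429$ and $m_2m_3=66$ in \eqref{m1zero}. The result is $\cos\alpha=-5/22$, in agreement with the phase $1.8$ quoted in \cite{KN}.

\subsection{Example with a degenerate heavy pair}

The new mechanism can be realised in the seesaw if two heavy masses are tied together. The texture $\cK$ contains $y\,v_0v_0^\tp$ for $v_0=(-\kappa,1,1)^\tp$ and any complex $y$. Any member of rank two can be written as $v_+v_-^\tp+v_-v_+^\tp$, which is the contribution of two heavy neutrinos with a purely off-diagonal mass. Since the overall phase is irrelevant,
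\begin{equation}
M=x\,(v_+v_-^\tp+v_-v_+^\tp)+y\,v_0v_0^\tp
\end{equation}
satisfies \eqref{U1} and \eqref{U2} for arbitrary \emph{complex} $x$ and $y$.

A simple choice with $\kappa=2$ is
\begin{equation}
v_0=(-2,1,1)^\tp,\qquad v_-=(1,1,1)^\tp,\qquad v_+=(-1,\,2+i,\,2-i)^\tp .
\end{equation}
For $x=1$ this is \eqref{K} with $s=1$, $r=9$, $\gamma=4+y$ and $a=-2\beta$. Equation \eqref{pK} gives $p=2+9\beta^*-3|\beta|^2$ and $I=-18|p|^2$, so the mixing is exactly $\mu\tau$-U whenever $p\ne0$. These alignments only illustrate the mechanism and are not a fit. Realistic ones exist, because the rank-two term can be any matrix \eqref{K} with a massless neutrino.

\section{Conclusion}
\label{sec:concl}

We have extended the characterisation of $\mu\tau$-U mixing from single mass matrices in a special basis to families of matrices with arbitrary phases. The results are the following.
\begin{itemize}
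\item Every mass matrix with $\mu\tau$-U mixing can be rephased to the explicit form \eqref{K}.
\item All linear spaces of solutions of the equation of King and Nishi are listed in \eqref{fixed}.
\item Every texture with at least five parameters that predicts $\mu\tau$-U mixing lies in one of six families and obeys one of three sum rules. The threshold of five is sharp, and the seven-parameter texture of \cite{HRX} is the unique largest one.
\item The family $\cK$ is a new way to obtain maximal $\theta_{23}$ and $\delta$, with the sum rule \eqref{sumrule}.
\item Residual symmetries and seesaw models with independent heavy masses admit only the three known mechanisms.
\end{itemize}
We have not classified the textures with at most four parameters that fall outside sections~\ref{sec:fixed} and~\ref{sec:seesaw}. All statements apply at the scale where the texture holds, before radiative corrections. It would be interesting to derive the alignments needed for $\cK$ from a flavon potential.

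\appendix

\section{Proof of the classification for $n\ge5$}
\label{app:class}

Consider a texture with $n\ge5$ that predicts $\mu\tau$-U mixing. Its entries are complex linear forms in the real variables $x_i$. In both appendices, equations between such forms are polynomial identities and rephasings are constant.

We say that a polynomial has \emph{fixed phase} if it is a constant times a real polynomial. If a linear form $x$ does not have fixed phase, then $x$ and $x^*$ are nonproportional irreducible polynomials. Unique factorisation gives two facts about linear forms $x,y$.
\begin{itemize}
\item[(F1)] If $xx^*=yy^*$, then $y=\lambda x^*$ or $y=\lambda x$ for a constant phase $\lambda$. The first alternative holds whenever $x$ has fixed phase.
\item[(F2)] If $x$ does not have fixed phase and $\im(y^*x)=0$, then $y$ is a real constant times $x$. If instead $\re(y^*x)=0$, the constant is imaginary.
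\end{itemize}
We also use the fact that $n\le4$ if two complex linear forms determine $M$.

\subsection{The case $|b|=|c|$}

Here $b\ne0$, and $|d|=|g|$ by \eqref{U1}. By (F1) and a rephasing, either $c=b^*$, or $c=b$ with $b$ not of fixed phase.

\paragraph{First alternative: $c=b^*$.}
With $w=a^*+f$ we have $p=wb+db^*$ and $q=wb^*+gb$, so \eqref{U2} reads
\begin{equation}
\label{A1}
\re[b^{*2}(w^*d-wg^*)]=0 .
\end{equation}
The rephasings $D_\pm$ preserve $c=b^*$. By (F1) we can use them to set either $g=d^*$, or $g=d$ with $d$ not of fixed phase. Moreover $b^2g\ne c^2d$, since otherwise each member with $b\neq0$ could be rephased to $b=c$, $d=g$ and would have $I=0$.

If $g=d^*$, \eqref{A1} becomes $\im w\,\im(b^{*2}d)=0$. The second factor is nonzero, so $w$ is real and we have $\cT_1$. If $g=d$, it becomes $\im(b^2)\im(w^*d)=0$. The first factor is nonzero, so $w=\rho d$ by (F2) and we have $\cT_4$.

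\paragraph{Second alternative: $c=b$, not of fixed phase.}
In the notation \eqref{split}, $t\ne0$ because $I\neq0$. Conditions \eqref{U1} and \eqref{U2} read
\begin{equation}
\label{A2}
\re(\gamma^*t)=0,\qquad\re[(ab^*+bf^*)\,b^*t]=0 .
\end{equation}
When the second real part is written out, every term except $ab^{*2}t$ contains the factor $b$. Hence $b$ divides $a$ or $t$.

Suppose $t=\lambda b$ with constant $\lambda\ne0$. Then \eqref{A2} gives $\re[b^*(\lambda a+\lambda^*f)]=0$. By (F2), both $\gamma$ and $\lambda a+\lambda^*f$ are constant multiples of $b$. So $a$ and $b$ determine $M$, which is excluded.

Thus $a=\rho b$, and $D_e$ makes the constant $\rho$ real. With $w=f+\rho b$, \eqref{A2} becomes $\re(\gamma^*t)=\re(w^*t)=0$. If $t$ did not have fixed phase, (F2) would show that $b$ and $t$ determine $M$. So an overall phase makes $t$ imaginary. Then $\gamma$ and $w$ are real, $g=d^*$, and we have $\cT_5$.

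\subsection{The case $|b|\ne|c|$}

Now $|b|^2-|c|^2$ is a nonzero polynomial. Since $n\ge5$, some nonzero member $P$ has $b=d=0$. By \eqref{U1} it also has $c=g=0$, and we call its remaining entries $a_0,f_0$. Adding $xP$ to $M$ shifts $p$ by $x(a_0^*b+f_0c^*)$ and $q$ by $x(a_0^*c+f_0b^*)$. The coefficient of $x^2$ in \eqref{U2} gives
\begin{equation}
(|a_0|^2-|f_0|^2)(|b|^2-|c|^2)=0 .
\end{equation}
After a rephasing and a rescaling we may therefore take $a_0=f_0=1$.

Put $k=b+c^*$, which is a nonzero form. The shifts are now $xk$ and $xk^*$, and the coefficient of $x$ gives $\re(pk^*)=\re(qk)$. As $pk^*$ and $qk$ also have equal moduli, their imaginary parts are real polynomials with equal squares. Hence
\begin{equation}
q=p^*\qquad\text{or}\qquad pk^*=qk .
\end{equation}
In the first case section~\ref{sec:fixed} applies, and \eqref{four} is excluded by $n\geq5$. We assume the second from now on.

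\paragraph{The form $k$ has fixed phase.}
If it did not, we would have $p=\ell k$ and $q=\ell k^*$ for a linear form $\ell$. Define $M'$ from $M$ by replacing $a$ with $a-\ell^*$ and $f$ with $f-\ell$. Its hermitean square has $H'_{e\mu}=H'_{e\tau}=0$ and $H'_{\mu\mu}=H'_{\tau\tau}$. The matrix $M'H'=M'M'^*M'$ is symmetric, which gives
\begin{equation}
b\,(H'_{ee}-H'_{\mu\mu})=c\,H'_{\tau\mu},\qquad
c\,(H'_{ee}-H'_{\mu\mu})=b\,H'_{\mu\tau}.
\end{equation}
Taking moduli shows that $H'\propto\id$ wherever $|b|\ne|c|$, and hence everywhere by continuity. So the matrices $M'$ form a real vector space whose nonzero members are all invertible.

This space has dimension at most two. Otherwise $\det M'$ would restrict to an odd continuous map from a two-sphere to $\mathbb{C}$ with no zero, contrary to the Borsuk--Ulam theorem. The kernel of the linear map $M\mapsto M'$ also has dimension at most two, because its members are determined by $\ell$. This gives $n\le4$, a contradiction.

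\paragraph{The texture lies in $\cK$.}
Use $D_-$, which preserves $P$, to make $k$ real. Then $p=q$, the form $\sigma=(b-c)/2$ is real, and $|b|^2-|c|^2=4\sigma\re\beta\ne0$. By \eqref{ident},
\begin{equation}
\sigma\,(a^*+\gamma-f)+\beta^*t=0 ,
\end{equation}
so $\sigma$ divides $\beta$ or $t$.

Suppose $\beta=\xi\sigma$ with constant $\xi$. Then $\re\xi\ne0$ and $f=a^*+\gamma+\xi^*t$, while \eqref{U1} reads $4\sigma^2\re\xi+|d|^2=|g|^2$. If $\re\xi>0$, a member with $a=g=0$ must vanish. If $\re\xi<0$, a member with $a=d=0$ must vanish. Either way $n\le4$, which is excluded.

Hence $t=\kappa\sigma$ with constant $\kappa$, and $\kappa\ne0$ because $|d|\ne|g|$. The rephasing $D_+$ makes $\kappa$ positive without affecting $\sigma$ or the equality $p=q$. An overall phase then makes $\sigma=is$ with $s$ real. The vanishing of \eqref{ident} now gives \eqref{K}, and the proof is complete.

\section{Proof that independent heavy masses imply $\mu\tau$-R symmetric $H_\nu$}
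\label{app:seesaw}

Assume that \eqref{seesaw} predicts $\mu\tau$-U mixing, and normalise the vectors $\hat v_i=U^\tp v_i$ to unit length. With $h=(h_1,h_2)=(\hH_{12},\hH_{13})$, equation \eqref{hat} turns \eqref{U1} and \eqref{U2} into
\begin{equation}
\label{B1}
\im\hH_{23}=0,\qquad h_1^*h_2=h_1h_2^* .
\end{equation}
The coefficient of $x_i^2$ in the first equation shows that $\hat v_i=e^{i\chi_i}(\epsilon_i,r_i)^\tp$, with $\epsilon_i$ complex and $r_i=(\rho_i,\zeta_i)$ real. Therefore
\begin{equation}
\label{B2}
h=\sum_{i,j}x_ix_j\,G_{ij}\,\epsilon_i^*\,r_j,\qquad
G_{ij}=e^{i(\chi_j-\chi_i)}\,\hat v_i^\dag\hat v_j=G_{ji}^*,\qquad G_{ii}=1 .
\end{equation}
Let $E$ be the set of indices with $\epsilon_i\ne0$ and $r_i\ne0$. Only these contribute to $\hM_{12}$ and $\hM_{13}$, so $E$ is not empty.

Write $h=\ell\,(\pi_1,\pi_2)$, where $\ell$ is the greatest common divisor of $h_1$ and $h_2$. The $\pi_a$ are coprime and obey $\pi_1^*\pi_2=\pi_1\pi_2^*$ by \eqref{B1}. Hence $\pi_a^*=\lambda\pi_a$ with one constant $\lambda$, and we may take both $\pi_a$ real. If $\ell$ has fixed phase, $D_e$ makes $\hH$ real, as required. Suppose that it does not. Then $\ell$ has degree two or one, and we exclude each in turn.

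\paragraph{Degree two.}
The $\pi_a$ are constants, so a rotation $D_-$ sets $h_2=0$. The coefficients of $x_i^2$ give $\epsilon_i\zeta_i=0$ for all $i$, and so $\hM_{13}=0$. Since $I\ne0$ we must have $\hM_{23}\ne0$. Some index $j$ therefore has $\rho_j\zeta_j\ne0$, and hence $\epsilon_j=0$. Any $i\in E$ has $\zeta_i=0$ and $\rho_i\ne0$. The coefficient of $x_ix_j$ in $h_2$ is then $G_{ij}\epsilon_i^*\zeta_j$, with $|G_{ij}|=|\rho_i\rho_j|\ne0$. This contradicts $h_2=0$.

\paragraph{Degree one.}
Write $\ell=\sum_i\ell_ix_i$ and $(\pi_1,\pi_2)=\sum_ix_iy_i$ with $y_i\in\mathbb{R}^2$. For $i\in E$, the coefficient of $x_i^2$ in \eqref{B2} gives $\ell_i=\eta_i\epsilon_i^*$ and $y_i=r_i/\eta_i$, with $\eta_i$ real and nonzero. For distinct $i,j\in E$, the coefficient of $x_ix_j$ gives
\begin{equation}
\Big(\frac{\eta_i}{\eta_j}-G_{ij}\Big)\epsilon_i^*r_j+\Big(\frac{\eta_j}{\eta_i}-G_{ji}\Big)\epsilon_j^*r_i=0 .
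\end{equation}
If $r_i$ and $r_j$ were independent, this would give $|G_{ij}|=1$. Then $\hat v_i$ and $\hat v_j$ would be parallel, which is inconsistent. So all $r_i$ with $i\in E$ are parallel, and a rotation $D_-$ sets $\zeta_i=0$ on $E$. Now $\hM_{13}=0$ and
\begin{equation}
h_1=\hM_{11}^*\hM_{12}+\hM_{12}^*\hM_{22}=\ell\pi_1,\qquad
h_2=\hM_{12}^*\hM_{23}=\ell\pi_2\ne0 .
\end{equation}

The form $\hM_{12}$ does not have fixed phase, since it would otherwise divide both $h_a$ and be proportional to $\ell$. The second equation then forces $\hM_{12}^*\propto\ell$ and $\hM_{23}\propto\pi_2$. The first shows that $\hM_{12}^*$ divides $\hM_{11}^*$, so $\hM_{11}=\xi\hM_{12}$ for a constant $\xi$. Comparing coefficients gives $\epsilon_i=\xi\rho_i$ for $i\in E$, and hence
\begin{equation}
\label{B3}
\hM_{12}=\xi\sum_{i\in E}x_i\,e^{2i\chi_i}\rho_i^2 .
\end{equation}
Finally, $\im\hH_{23}=\im[\hM_{23}^*(\hM_{33}-\hM_{22})]=0$. As $\hM_{23}$ is nonzero and has fixed phase, $\hM_{22}-\hM_{33}$ has fixed phase too. Its coefficients for $i\in E$ are $e^{2i\chi_i}\rho_i^2$, so by \eqref{B3} the form $\hM_{12}$ has fixed phase. This contradiction completes the proof.

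\end{document}
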